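\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\cond}[1]{(\mathrm{R}_{#1})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

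\title{A resolvent characterisation of admissibility for positive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive control operators are known to be $L^\infty$-admissible when the input space is an AM-space and the state space is, for instance, $L^q$. We replace this sufficient condition by an exact one. For a positive quasi-contractive semigroup on $L^q$, an input space that is $s$-convex for some $s>q$, and every $p\in(q,\infty]$, we prove that $L^p$-admissibility is equivalent to an integrability condition on the resolvent along the real axis. Analyticity is not needed, and counterexamples show that the restrictions on the semigroup, on $s$, and on $p$ cannot be dropped. On more general Banach lattices we obtain a necessary and a sufficient condition with optimal exponents. We also show that order-bounded control operators are $L^\infty$-admissible on all Dedekind $\sigma$-complete Banach lattices, whether or not the norm is order continuous.
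\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system $\dot x=Ax+Bu$, where $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$ and $B$ maps a Banach space $U$ boundedly into the extrapolation space $X_{-1}$. Up to a reversal of time, the state reached from $0$ at time $1$ is
\begin{equation}\label{eq:input}
 \Phi u:=\int_0^1T(t)Bu(t)\dx t\in X_{-1}.
\end{equation}
Following Weiss \cite{Weiss89}, one calls $B$ \emph{$L^p$-admissible} if $\Phi$ maps $L^p((0,1);U)$ into $X$. The map is then bounded. If its norm on inputs supported in $(0,\tau)$ tends to $0$ with $\tau$, the admissibility is \emph{zero-class}. We ask when this happens if the semigroup and $B$ are positive.

Building on work of Wintermayr \cite{Wintermayr}, Arora, Gl\"uck, Paunonen, and Schwenninger \cite{AGPS} showed that the case $p=\infty$ can follow from the order structure alone. According to \cite[Theorem~4.10]{AGPS}, $B$ is zero-class $L^\infty$-admissible if it maps the unit ball of $U$ into an order interval and the cone of $X$ is generating, normal, and a face of the bidual wedge. For $X=L^q$ this covers all positive $B$ on an AM-space, but not all positive $B$ on an input space such as $L^s(\partial\Omega)$ with $s<\infty$. The zero-class part of the theory has since been freed from order assumptions: Preu{\ss}ler and Schwenninger \cite{PS} treated large classes of state spaces, and together with Arora \cite{APS} they proved that $L^\infty$-admissibility is always zero-class. These results take an admissibility estimate as their hypothesis. The criterion for positive systems in \cite{ELLC} does produce one, but it requires a lower resolvent bound which, for compact resolvents, forces $X$ to be isomorphic to an $L^1$-space \cite[Appendix~B]{AGPS}.

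Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition. Let $X=L^q(\Omega)$, let $\norm{T(t)}\le e^{\omega t}$, and let $U$ be an $s$-convex Banach lattice, for example $\bbR^n$ or $L^s$, where $s>q$. Then, for $q<p\le\infty$, a positive $B$ is $L^p$-admissible if and only if
\begin{equation}\label{eq:criterion}
 \int_{\lambda_0}^\infty\Big(\lambda^{1+1/p}\norm{(\lambda-A)^{-2}B}_{U\to X}\Big)^r\frac{\mathrm d\lambda}{\lambda}<\infty,
 \qquad \frac1r=\frac1q-\frac1p,
\end{equation}
for large $\lambda_0$. If $p=\infty$ and $U$ is an AM-space, then \eqref{eq:criterion} always holds, and one recovers the automatic admissibility found in \cite{AGPS}. For analytic semigroups, the theorem covers every Banach lattice $U$ and every $p>1$. Theorem~\ref{thm:lattice} dispenses with contractivity and with $L^q$, at the price of different exponents $r$ in the necessary and the sufficient condition. We also strengthen \cite[Theorem~4.10]{AGPS} in its own setting of ordered Banach spaces (Theorem~\ref{thm:face}); on Banach function spaces, its face assumption turns out to be superfluous.

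For $p=2$ and $r=\infty$, condition \eqref{eq:criterion} is the real-axis form of the condition in the Weiss conjecture \cite{Weiss91}. On Hilbert spaces, that conjecture holds for contraction semigroups with scalar input \cite{JP} and fails in general \cite{JPP02,JZ}. Resolvent criteria are also known for analytic semigroups that satisfy square function type estimates \cite{LeMerdy,HK}, and criteria of the same shape as \eqref{eq:criterion} occur for diagonal semigroups \cite{JPP14}. The analytic case of Theorem~\ref{thm:main} overlaps with these works; for instance, $p=q=2$ is contained in \cite{LeMerdy}. Our proof uses no functional calculus. It shows that inputs acting on distant dyadic time scales produce almost disjoint states, in analogy with Wolff's inequality for potentials of positive measures \cite{HW}.

Section~\ref{sec:face} treats the order on $X_{-1}$. Section~\ref{sec:control} contains the resolvent criteria and the examples that show their sharpness. In particular, the Weiss conjecture fails for positive systems on $\ell^2$ with scalar input; the semigroup needed for this is built in Appendix~\ref{app:basis}. One endpoint case remains undecided, see Remark~\ref{rem:open}. Observation operators are considered in Section~\ref{sec:observation}. We first fix our conventions.

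\subsection*{Semigroups and input maps}
All spaces are real, and analyticity refers to the complexification. We write $T(t)$ and $R(\lambda):=(\lambda-A)^{-1}$ also for the extensions of these operators to $X_{-1}$, and $X_1$ for the domain of $A$ with the graph norm. For a bounded interval $I\subseteq[0,\infty)$, the formula
\[
 S(I)v:=\int_IT(t)Bv\dx t
\]
defines an operator $S(I)\in\calL(U,X)$, and $T(h)S(I)=S(I+h)$. Norms of $S(I)$, $R(\lambda)B$, and $R(\lambda)^2B$ are taken in $\calL(U,X)$. The H\"older conjugate of $p$ is $p'$. Constants hidden in $\lesssim$ depend only on the exponents, the spaces, and the system.

\subsection*{Order, convexity, and concavity}
For a positive semigroup on an ordered Banach space $X$, let $X_{-1,+}$ be the closure of $X_+$ in $X_{-1}$. This is a cone, $X_{-1,+}\cap X=X_+$, and $R(\lambda):X_{-1}\to X$ is positive for $\lambda$ above the spectral bound \cite[Proposition~2.8]{AGPS}. We call $X_+$ a \emph{face} of $X_{-1,+}$ if $0\le z\le x$ with $z\in X_{-1}$ and $x\in X$ implies $z\in X$, and likewise for $X''$ in place of $X_{-1}$.

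Let $1\le q<\infty$. For finitely many elements of a Banach lattice one has
\begin{equation}\label{eq:krivine}
 \Big(\sum\modulus{x_k}^q\Big)^{1/q}=\sup\Big\{\sum\alpha_kx_k:\ \norm{\alpha}_{q'}\le1\Big\}.
\end{equation}
The lattice is \emph{$q$-convex} if the norm of this element is at most a constant times $(\sum\norm{x_k}^q)^{1/q}$, and \emph{$q$-concave} if the reverse estimate holds. The space $L^q$ has both properties, every Banach lattice is $1$-convex, and AM-spaces are $q$-convex for all $q$. Convexity passes to smaller exponents and concavity to larger ones, and for $q>1$ the dual of a $q$-concave lattice is $q'$-convex. Scalar inequalities between continuous, positively homogeneous expressions remain valid in Banach lattices. These facts can be found in \cite[Section~1.d]{LT}.

\section{The cone of $X$ as a face in $X_{-1}$}\label{sec:face}

A bounded subset of a Banach space $X$ is a \emph{Grothendieck set} if every bounded operator $X\to c_0$ maps it to a relatively weakly compact set.

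\begin{theorem}\label{thm:face}
Let $(T(t))_{t\ge0}$ be a positive $C_0$-semigroup on an ordered Banach space $X$ whose cone is generating and normal. Suppose that $[0,e]$ is a Grothendieck set for every $e\in X_+$.
\begin{enumerate}[\upshape(a)]
\item The cone $X_+$ is a face of $X_{-1,+}$.
\item If $U$ is a Banach space and $B\in\calL(U,X_{-1})$ maps its unit ball into an order interval, then $B$ is zero-class $L^\infty$-admissible.
\end{enumerate}
\end{theorem}

If $X_+$ is a face of $X''_+$, then the weak${}^*$-closure of $[0,e]$ in $X''$ lies in $X$, so $[0,e]$ is weakly compact. Hence the theorem contains \cite[Corollary~2.10 and Theorem~4.10]{AGPS}. The use of the Grothendieck property in semigroup theory goes back to Lotz \cite{Lotz}; in \cite{APS} it is applied to $L^\infty(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:face}]
(a) Let $0\le z\le x$ with $z\in X_{-1}$ and $x\in X$. The operators $R_n:=nR(n)$ converge strongly to the identity on $X$ and on $X_{-1}$. Choose $n_j\to\infty$ with $R_{n_j}\ge0$ and $\norm{R_{n_j}x-x}\le2^{-j}$. As the cone is generating, there are $y_j\in X_+$ with $R_{n_j}x-x\le y_j$ and $\norm{y_j}\lesssim2^{-j}$ \cite[Theorem~2.37]{AT}. With $e:=x+\sum_jy_j$, the vectors $z_j:=R_{n_j}z\in X$ lie in $[0,e]$, and they converge to $z$ in $X_{-1}$. It suffices to show that they form a Cauchy sequence in $X$.

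If they do not, there are $\delta>0$, integers $k_i,l_i\to\infty$, and unit vectors $x_i'\in X'$ such that the functionals $\varphi_i:=x_i'\circ(R_{k_i}-R_{l_i})\in(X_{-1})'$ satisfy $\varphi_i(z)\ge\delta$. The map $Ly:=(\varphi_i(y))_i$ is bounded from $X$ to $c_0$, so $(Lz_j)$ has a weak cluster point in $c_0$. The $i$-th coordinate of this point is $\lim_j\varphi_i(z_j)=\varphi_i(z)\ge\delta$ for every $i$, which is absurd.

(b) We argue as in \cite{AGPS}. Let $B$ map the unit ball into $[b_1,b_2]$. The vectors $y_i(\tau):=\int_0^\tau T(t)b_i\dx t$ lie in $X$ and tend to $0$ in $X$ as $\tau\downarrow0$. If $\norm u_\infty\le1$ and $u$ is supported in $(0,\tau)$, then $y_1(\tau)\le\Phi u\le y_2(\tau)$. So $\Phi u\in X$ by (a), and normality gives $\norm{\Phi u}\lesssim\max_i\norm{y_i(\tau)}$.
\end{proof}

\begin{corollary}
Both conclusions of Theorem~\ref{thm:face} hold for every positive $C_0$-semigroup on a Dedekind $\sigma$-complete Banach lattice. In particular, they hold on all Banach lattices that are order ideals in a space $L^0(\Omega)$ and on all dual Banach lattices.
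\end{corollary}

\begin{proof}
With its gauge norm, the principal ideal generated by $e$ is a Dedekind $\sigma$-complete $C(K)$-space. On such a space weak${}^*$-convergent sequences of functionals converge weakly \cite[Theorem~II.10.4]{Schaefer}, so every operator from it to $c_0$ is weakly compact. Thus $[0,e]$ is a Grothendieck set.
\end{proof}

\section{Resolvent criteria for control operators}\label{sec:control}

We now give up order-boundedness and work in the following setting.

\begin{assumption}\label{ass}
The spaces $X$ and $U$ are Banach lattices, and both the $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$ and the operator $B\in\calL(U,X_{-1})$ are positive.
\end{assumption}

For $p,r\in[1,\infty]$, we say that $B$ satisfies $\cond{p,r}$ if
\[
 \lambda\mapsto\lambda^{1+1/p}\norm{R(\lambda)^2B}\quad\text{belongs to }L^r\big((\lambda_0,\infty),\tfrac{\mathrm d\lambda}{\lambda}\big)\text{ for large }\lambda_0 .
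\]
For $p<\infty$, the identity $R(\lambda)B=\int_\lambda^\infty R(\mu)^2B\dx\mu$ and the bound $\norm{R(\lambda)}\lesssim\lambda^{-1}$ show that $\cond{p,\infty}$ is the Weiss condition $\norm{R(\lambda)B}=O(\lambda^{-1/p})$. Given $p$ and $q$, the letter $r$ from now on denotes the exponent with
\[
 \frac1r=\max\Big\{\frac1q-\frac1p,\,0\Big\}.
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold with $X=L^q(\Omega)$, $1\le q<\infty$, and let $\norm{T(t)}\le e^{\omega t}$ for some $\omega\in\bbR$ and all $t\ge0$. Let $1<p\le\infty$ and suppose that
\begin{enumerate}[\upshape(a)]
\item $p>q$ and $U$ is $s$-convex for some $s>q$, or
\item the semigroup is analytic.
\end{enumerate}
Then $B$ is $L^p$-admissible if and only if it satisfies $\cond{p,r}$. For $p>q$, the admissibility is then zero-class.
\end{theorem}

For exponentially stable systems of this kind, $\cond{\infty,q}$ therefore characterises input-to-state stability and, by \cite{APS}, its integral version. Necessity in Theorem~\ref{thm:main} is a special case of the next result, which we prove first.

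\begin{theorem}\label{thm:lattice}
Let Assumption~\ref{ass} hold, let $X$ be $q$-concave with $1\le q<\infty$, and let $1\le p\le\infty$.
\begin{enumerate}[\upshape(a)]
\item If $B$ is $L^p$-admissible, then it satisfies $\cond{p,r}$.
\item If $U$ is $q$-convex, $p\ge q$, and $B$ satisfies $\cond{p,p'}$, then $B$ is $L^p$-admissible.
\end{enumerate}
\end{theorem}

For $q=1$ we have $r=p'$. On $L^1$-spaces, Theorem~\ref{thm:lattice} is thus a characterisation for all $p$, all $U$, and all positive semigroups. For $q>1$ it still locates the critical exponent, because $\cond{p_0,\infty}$ implies $\cond{p,1}$ and $\cond{p,p'}$ for $p>p_0$:

\begin{corollary}
Let Assumption~\ref{ass} hold, let $X$ be $q$-concave, and let $U$ be $q$-convex. If $q\le p_0<\infty$ and $\norm{R(\lambda)B}=O(\lambda^{-1/p_0})$, then $B$ is $L^p$-admissible for all $p>p_0$.
\end{corollary}

The corresponding step in \cite[Corollary~4.15]{AGPS} requires an analytic semigroup.

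\subsection{Estimates on a single time scale}

Neither admissibility nor $\cond{p,r}$ changes if a constant is subtracted from $A$. In the proofs we thus assume that the semigroup is exponentially stable and, for Theorem~\ref{thm:main}, contractive. For $n\ge1$ put
\[
 I_n:=(2^{-n},2^{1-n}],\qquad J_n:=I_{n+1}\cup I_n,\qquad c_n:=2^{n(1+1/p)}\norm{R(2^n)^2B}.
\]
By the resolvent identity, $\norm{R(\lambda)^2B}$ and $\norm{R(\mu)^2B}$ are comparable for $\lambda\le\mu\le2\lambda$. So $\cond{p,\rho}$ holds if and only if $(c_n)\in\ell^\rho$. For $v\in U$ we have, in $X_{-1}$,
\begin{equation}\label{eq:laplace}
 \lambda R(\lambda)^2Bv=\int_0^\infty\lambda te^{-\lambda t}\,T(t)Bv\dx t .
\end{equation}
Since $xe^{-x}\ge1/4$ on $[1/2,2]$, positivity yields
\begin{equation}\label{eq:S}
 \norm{S(I_n)}\le\norm{S(J_n)}\le4\cdot2^{-n/p}c_n .
\end{equation}

By a \emph{step function} we mean a function $u:(0,1]\to U$ which, for some $h=2^{-L}$, is constant on each interval $(jh,(j+1)h]$ and vanishes on $(0,h]$. Then $\Phi u\in X$ and $\modulus{\Phi u}\le\Phi\modulus u$. Suppose that $u$ is positive and supported in $I_n$, with value $\xi_j$ on $(jh,(j+1)h]$ for $M\le j<2M$, where $Mh=2^{-n}$. For $1\le\sigma<\infty$ define
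\[
 [u]_\sigma:=\Big(\frac1M\sum_j\xi_j^\sigma\Big)^{1/\sigma}\in U_+ ;
\]
this does not depend on $h$ and increases with $\sigma$. If $U$ is $\sigma$-convex and $\sigma\le p$, then H\"older's inequality gives
\begin{equation}\label{eq:mean}
 \norm{[u]_\sigma}\lesssim2^{n/p}\norm u_p .
\end{equation}

The following lemma rests on averaging over translates. It is related to the estimate for positive convolutions used by Weis \cite{Weis}, and to Zwart's Hilbert space results \cite{Zwart} for $p=2$.

\begin{lemma}\label{lem:scale}
Let Assumption~\ref{ass} hold and let $X$ be $q$-concave. Every positive step function $u$ supported in $I_n$ satisfies $\norm{\Phi u}\lesssim2^{-n/p}c_n\norm{[u]_q}$.
\end{lemma}

\begin{proof}
We may take $M$ even. Put $\xi_j:=0$ for $j\notin[M,2M)$ and $S_i:=S((ih,(i+1)h])$. For $1\le k\le M/2$, the vector
\[
 y_k:=\sum_{i=M/2}^{2M-1}S_i\xi_{i+k}
\]
satisfies $T(kh)y_k=\Phi u$. If $\norm\alpha_{q'}\le1$, then by \eqref{eq:krivine} and the positivity of the $S_i$,
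\[
 \sum_k\alpha_ky_k=\sum_iS_i\sum_k\alpha_k\xi_{i+k}\le M^{1/q}\sum_iS_i[u]_q=M^{1/q}S(J_n)[u]_q .
\]
Hence $(\sum_ky_k^q)^{1/q}\le M^{1/q}S(J_n)[u]_q$. As the semigroup is bounded and $X$ is $q$-concave,
\[
 (M/2)^{1/q}\norm{\Phi u}\lesssim\Big(\sum_k\norm{y_k}^q\Big)^{1/q}\lesssim M^{1/q}\norm{S(J_n)}\,\norm{[u]_q}.
\]
Now apply \eqref{eq:S}.
\end{proof}

Let $K_N$ be the best constant in $\norm{\Phi u}\le K_N\norm u_p$ for positive step functions supported in $(0,2^{1-N}]$. The same constant works for signed step functions.

\begin{lemma}\label{lem:extend}
Let $K_1<\infty$.
\begin{enumerate}[\upshape(a)]
\item If $p<\infty$, then $B$ is $L^p$-admissible, and zero-class if $K_N\to0$.
\item Let $p=\infty$, $q<\infty$, and $K_N\to0$. If for each $n$ there is $C_n$ with $\norm{\Phi u}\le C_n\norm u_q$ for all step functions supported in $I_n$, then $B$ is zero-class $L^\infty$-admissible.
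\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by density. For (b), let $u\in L^\infty((0,1);U)$ and $N\le N'$, and let $u_{N,N'}$ be the restriction of $u$ to $I_N\cup\dots\cup I_{N'}$. Its averages over fine dyadic partitions are step functions that are supported in this set, are bounded by $\norm u_\infty$, and converge to $u_{N,N'}$ in $L^q$. Their images under $\Phi$ converge in $X$. Thus $\Phi u_{N,N'}\in X$ and $\norm{\Phi u_{N,N'}}\le K_N\norm u_\infty$. Since $K_N\to0$, the sequence $(\Phi u_{N,N'})_{N'}$ is Cauchy in $X$. Its limit in $X_{-1}$ is $\Phi(u\one_{(0,2^{1-N}]})$, so this vector lies in $X$ and has norm at most $K_N\norm u_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
(a) Put $a_n:=2^{n/p}\norm{S(I_n)}$ and choose $v_n\in U_+$ with $\norm{v_n}\le1$ and $\norm{S(I_n)v_n}\ge\norm{S(I_n)}/2$. For a finitely supported sequence $w\ge0$, the input $u=\sum_n2^{n/p}w_n\one_{I_n}v_n$ satisfies $\norm u_p\le\norm w_p$. Positive vectors obey $(\sum x_n^q)^{1/q}\le\sum x_n$, so $q$-concavity gives
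\[
 \Big(\sum_n(a_nw_n)^q\Big)^{1/q}\lesssim\norm{\Phi u}\lesssim\norm w_p .
\]
Hence $(a_n)\in\ell^r$. Next, split the integral \eqref{eq:laplace} for $\lambda=2^k$ into the intervals $I_n$ and $(1,\infty)$. Positivity and $xe^{-x}\lesssim\min\{x,x^{-2}\}$ imply
\[
 2^k\norm{R(2^k)^2B}\lesssim\sum_n\min\{2^{k-n},4^{n-k}\}\norm{S(I_n)}+4^{-k}\norm{R(0)B}.
\]
Therefore
\begin{equation}\label{eq:c-a}
 c_k\lesssim\sum_n2^{-\modulus{k-n}}a_n+2^{-k},
\end{equation}
and $(c_k)\in\ell^r$.

(b) By Lemma~\ref{lem:scale} and \eqref{eq:mean}, positive step functions satisfy $\norm{\Phi(u\one_{I_n})}\lesssim c_n\norm{u\one_{I_n}}_p$. Summing over $n$, we get $K_N\lesssim\norm{(c_n)_{n\ge N}}_{p'}$. Lemma~\ref{lem:scale} and $q$-convexity also supply the constants $C_n$, so Lemma~\ref{lem:extend} applies.
\end{proof}

\begin{remark}
Let $U$ be an AM-space, $X=L^q(\Omega)$, and $p=\infty$. With $v_n$ as above,
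\[
 \sum_{n\le N}\norm{S(I_n)v_n}^q\le\norm{S((0,1])(v_1\vee\dots\vee v_N)}^q\le\norm{S((0,1])}^q .
\]
So $\cond{\infty,q}$ holds for every positive $B$ by \eqref{eq:c-a}, as claimed in the introduction.
\end{remark}

\subsection{Interaction of different time scales}

To pass from $p'$ to $r$, we have to improve on the triangle inequality in the last proof. Contractivity enters only through the following observation.

\begin{lemma}\label{lem:overlap}
If $P$ is a positive contraction on $L^q(\Omega)$ and $f,g\in L^q(\Omega)_+$, then
\[
 \norm{f\wedge g}^q\le q\norm g^{q-1}\big(\norm{g-Pg}+\norm{Pf}\big).
\]
\end{lemma}

\begin{proof}
Let $z:=f\wedge g$. As $z$ and $g-z$ are positive,
\[
 \norm z^q\le\norm g^q-\norm{g-z}^q\le q\norm g^{q-1}\big(\norm g-\norm{g-z}\big).
\]
Moreover, $0\le Pz\le Pf$ gives $\norm{g-z}\ge\norm{Pg-Pz}\ge\norm g-\norm{g-Pg}-\norm{Pf}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
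Necessity is Theorem~\ref{thm:lattice}(a). Conversely, let $(c_n)\in\ell^r$ and let $u$ be a positive step function supported in $(0,2^{1-N}]$. For $n\ge N$ put
\[
 u_n:=u\one_{I_n},\qquad x_n:=\Phi u_n,\qquad w_n:=\norm{u_n}_p,\qquad\gamma_n:=c_nw_n,
\]
and let $\Gamma:=\norm{(c_n)_{n\ge N}}_r\norm u_p$. By H\"older's inequality, or by $\ell^p\subseteq\ell^q$ if $p\le q$,
\begin{equation}\label{eq:holder}
 \norm{(c_{n+i}w_{n+j})_{n\ge N}}_q\le\Gamma\qquad(i,j\ge0).
\end{equation}
We show that $\norm{\Phi u}\lesssim\Gamma$. In Steps 1 and 2, fix $n\ge N$, an integer $k\ge2$, and a number $K\ge1$, and set
\[
 l:=\lfloor k/2\rfloor,\qquad h:=2^{-n-l},\qquad P:=\frac1h\int_0^hT(\tau)\dx\tau .
\]
The operator $P$ is a positive contraction.

\emph{Step 1: $x_n$ is nearly dominated by a vector that is nearly fixed by $P$.} We claim that $\norm{x_n}\lesssim\gamma_n$ and that there is $g\in X_+$ with
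\begin{equation}\label{eq:g}
 \norm g\lesssim K\gamma_n,\qquad\norm{(x_n-g)^+}\lesssim K^{-\delta}\gamma_n,\qquad\norm{g-Pg}\lesssim K2^{-l/q}\gamma_n,
\end{equation}
where $\delta>0$ depends only on the exponents.

In case (a), fix a finite $\sigma$ with $q<\sigma\le\min\{p,s\}$, and let $\delta:=\sigma/q-1$ and $v:=[u_n]_\sigma$. Then $\norm v\lesssim2^{n/p}w_n$ by \eqref{eq:mean}. Since $[u_n]_q\le v$, Lemma~\ref{lem:scale} gives $\norm{x_n}\lesssim\gamma_n$. Put $g:=KS(I_n)v$. The first estimate in \eqref{eq:g} follows from \eqref{eq:S}.

For the second, let $\tilde u:=(u_n-Kv\one_{I_n})^+$, so that $(x_n-g)^+\le\Phi\tilde u$. Scalars $\xi\ge0$ and $\eta>0$ satisfy $((\xi-\eta)^+)^q\le\eta^{q-\sigma}\xi^\sigma$. Averaging this with $\eta=Kv$ yields $[\tilde u]_q\le K^{-\delta}v$ when $U=\bbR$. Both sides are continuous and positively homogeneous in the values of $u_n$, so the inequality holds for every $U$. By Lemma~\ref{lem:scale}, $\norm{\Phi\tilde u}\lesssim K^{-\delta}\gamma_n$.

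For the third, let $E_\tau:=(2^{-n},2^{-n}+\tau]$. If $0\le\tau\le h$, then
\[
 g-T(\tau)g=K\big(1-T(2^{-n})\big)S(E_\tau)v\qquad\text{and}\qquad0\le S(E_\tau)v\le\Phi(v\one_{E_h}).
\]
As $[v\one_{E_h}]_q=2^{-l/q}v$, Lemma~\ref{lem:scale} gives $\norm{g-T(\tau)g}\lesssim K2^{-l/q}\gamma_n$. Now average over $\tau$.

In case (b), we take $g:=x_n$ and $\delta:=1$. For $t\in J_n$, analyticity gives
\begin{equation}\label{eq:analytic}
 \norm{T(t)B}_{U\to X}=\norm{(2^n-A)^2T(t)R(2^n)^2B}\lesssim2^{n/p'}c_n .
\end{equation}
Since $\norm{u_n}_1\le2^{-n/p'}w_n$, the vector $y:=\int_{I_n}T(t-2^{-n-1})Bu(t)\dx t$ lies in $X$ and satisfies $\norm y\lesssim\gamma_n$. From $x_n=T(2^{-n-1})y$ we get $\norm{x_n}\lesssim\gamma_n$ and $\norm{x_n-Px_n}\le h\norm{Ax_n}\lesssim2^{-l}\gamma_n$. This proves the claim.

\emph{Step 2: $P$ nearly annihilates $x_{n+k}$.} Let $m:=n+k$. As $k>l$, every $t\in I_m$ satisfies $(t,t+h]\subseteq(2^{-m},2h]=\bigcup_{i=l}^kI_{n+i}$. Hence
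\[
 0\le Px_m=\frac1h\int_{I_m}S((t,t+h])u(t)\dx t\le\frac1h\sum_{i=l}^kS(I_{n+i})\int_{I_m}u(t)\dx t .
\]
The last integral has norm at most $2^{-m/p'}w_m$, and $\norm{S(I_{n+i})}\le4h^{1/p}c_{n+i}$ by \eqref{eq:S}. Using $2^{-m}/h=2^{l-k}\le2^{-l}$, we obtain
\begin{equation}\label{eq:fine}
 \norm{Px_{n+k}}\lesssim2^{-l/p'}\sum_{i=l}^kc_{n+i}w_{n+k}.
\end{equation}

\emph{Step 3: the overlaps decay exponentially.} We have $x_n\wedge x_{n+k}\le(x_n-g)^++g\wedge x_{n+k}$. Thus Lemma~\ref{lem:overlap}, \eqref{eq:g}, and \eqref{eq:fine} imply
\[
 \norm{x_n\wedge x_{n+k}}^q\lesssim\big(K^{-\delta q}+K^q2^{-l/q}\big)\gamma_n^q+K^{q-1}2^{-l/p'}\gamma_n^{q-1}\sum_{i=l}^kc_{n+i}w_{n+k}.
\]
Let $\theta:=\min\{1/q,1/p'\}$, which is positive as $p>1$. Summing over $n$ and using H\"older's inequality and \eqref{eq:holder}, we find
\[
 \sum_{n\ge N}\norm{x_n\wedge x_{n+k}}^q\lesssim\big(K^{-\delta q}+kK^q2^{-\theta l}\big)\Gamma^q .
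\]
Choose $K^q=2^{\theta l/2}$. Then, for some $\varepsilon>0$ that depends only on the exponents,
\begin{equation}\label{eq:decay}
 \Big(\sum_{n\ge N}\norm{x_n\wedge x_{n+k}}^q\Big)^{1/q}\lesssim2^{-\varepsilon k}\Gamma .
\end{equation}
This also holds for $k=0,1$, because $\norm{x_n}\lesssim\gamma_n$.

\emph{Step 4: summation.} Only finitely many $x_n$ are non-zero. At a given point of $\Omega$, let $n_0$ be an index for which $x_n$ is largest. Then $x_n=x_n\wedge x_{n_0}$ at this point, for all $n$. Grouping the terms by $k=\modulus{n-n_0}$ gives the pointwise inequality
\[
 \Phi u=\sum_{n\ge N}x_n\le2\sum_{k\ge0}\Big(\sum_{n\ge N}(x_n\wedge x_{n+k})^q\Big)^{1/q}.
\]
We take $L^q$-norms and use \eqref{eq:decay} to conclude that $\norm{\Phi u}\lesssim\Gamma$. So $K_N\lesssim\norm{(c_n)_{n\ge N}}_r$, which tends to $0$ if $p>q$. Lemma~\ref{lem:extend} finishes the proof; the constants $C_n$ come from Lemma~\ref{lem:scale} in case (a) and from \eqref{eq:analytic} in case (b).
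\end{proof}

\subsection{Sharpness of the assumptions}

Let $1<q<\infty$. The first example shows that $s>q$ cannot be weakened to $s\ge q$ in Theorem~\ref{thm:main}(a), and that the exponent $p'$ in Theorem~\ref{thm:lattice}(b) cannot be increased.

\begin{example}[Transport with distributed control]
Let $q\le p\le\infty$ and $q\le s<\infty$. Consider the nilpotent left shift on $X=L^q(0,1)$, let $U=L^s(0,1)$, and put
\[
 \beta_n:=n^{-1/p'},\qquad m:=\sum_{n\ge1}\beta_n2^{n(1/p'+1/q-1/s)}\one_{I_n},\qquad B_nv:=\one_{I_n}mv .
\]
Then $\norm{B_n}_{U\to X}=\beta_n2^{n/p'}$. Since $R(0)f(y)=\int_y^1f$, Hardy's inequality gives $\norm{R(0)f}_q\le q\norm{yf(y)}_q$. Together with $\sum_n(\beta_n2^{-n/p})^q<\infty$, this shows that $B:=\sum_nB_n$ converges in $\calL(U,X_{-1})$. As $T(t)B_n=0$ for $t>2^{1-n}$, formula \eqref{eq:laplace} yields $\norm{R(2^k)^2B_n}\lesssim\min\{4^{-k},4^{-n}\}\beta_n2^{n/p'}$. Therefore
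\begin{equation}\label{eq:c-beta}
 c_k\lesssim\sum_n2^{-\modulus{k-n}/p'}\beta_n .
\end{equation}
So $\cond{p,\rho}$ holds for all $\rho>p'$, and in particular for $\rho=r$. If $s>q$ and $p>q$, then $B$ is $L^p$-admissible by Theorem~\ref{thm:main}.

\emph{For $s=q$, however, $B$ is not $L^p$-admissible.} Suppose it is. Let $m_N:=m\one_{(2^{-N},1]}$, extended by zero, let $0\le w\in L^p(0,1)$, and put $u(t):=\varepsilon^{-1/q}w(t)\one_{(t,t+\varepsilon)\cap(0,1)}$. Then $\norm u_p\le\norm w_p$ and
\[
 (\Phi u)(y)\ge\varepsilon^{-1/q}\int_0^1m_N(y+t)w(t)\dx t\qquad(0<y<\varepsilon).
\]
Letting $\varepsilon\downarrow0$ and then $N\to\infty$, we get $\int mw\le\norm\Phi\norm w_p$. Hence $m\in L^{p'}$, whereas $\norm m_{p'}^{p'}=\sum_n1/n$.
\end{example}

The exponent $r$ in Theorem~\ref{thm:lattice}(a) cannot be decreased either. On $\ell^q$, take $A=\operatorname{diag}(-2^n)$, $U=\bbR$, and $B=(2^{n/p'}\beta_n)_n$ with $p>1$ and an arbitrary $0\le\beta\in\ell^r$. Then \eqref{eq:c-beta} holds, so $B$ is $L^p$-admissible by Theorem~\ref{thm:main}(b), while $c_k\ge\beta_k/4$.

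Next, the bound $e^{\omega t}$ in Theorem~\ref{thm:main} cannot be replaced by $(1+\varepsilon)e^{\omega t}$, even if both (a) and (b) hold. For $p=q=2$, the example disproves the Weiss conjecture for positive systems; note that $\modulus{R(\lambda)Bv}\le R(\operatorname{Re}\lambda)B\modulus v$ for such systems.

\begin{example}[Almost contractive semigroups]\label{ex:basis}
Let $q\le p\le\infty$, $q<s<\infty$, and $\varepsilon>0$. Take $\alpha$, $(f_n)$, and the semigroup on $X=\ell^q$ from Proposition~\ref{prop:basis}. Choose $\gamma$ with
\[
 \max\{0,\alpha-1/s\}<\gamma-1/r<\alpha,
\]
put $\beta_n:=n^{-\gamma}$, and define $Bv:=\sum_{n\ge1}2^{n/p'}\beta_nv_nf_n$ on $U=\ell^s$. Then $R(0)Bv$ is the convolution of $f_0$ with $(2^{-n/p}\beta_nv_n)_n$. So $B\in\calL(U,X_{-1})$ is clear for $p<\infty$. For $p=\infty$, pick $a$ with $1/q+\alpha<1/a<\min\{1,\gamma+1/s\}$. Then $\norm{(\beta_nv_n)}_a\lesssim\norm v_s$, and $f_0\in\ell^b$ for $1/b=1+1/q-1/a<1-\alpha$. Young's inequality shows that again $B\in\calL(U,X_{-1})$.

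The operator $B$ is positive. Since $R(\lambda)f_n=(\lambda+2^n)^{-1}f_n$ and $\norm{f_n}=\norm{f_0}$, estimate \eqref{eq:c-beta} holds, and hence so does $\cond{p,r}$. The input $u=\sum_{n=1}^N2^{n/p}\one_{I_n}e_n$ has norm $N^{1/p}$, and $\Phi u=(e^{-1}-e^{-2})\sum_{n=1}^N\beta_nf_n$. By Proposition~\ref{prop:basis}(a),
\[
 \norm{\Phi u}/\norm u_p\gtrsim N^{\alpha+1/r-\gamma}\to\infty .
\]
Thus $B$ is not $L^p$-admissible. For $p<\infty$, the same computation applies to $U=\bbR$ and $B=\sum_n2^{n/p'}\beta_nf_n$.
\end{example}

Finally, $p>q$ cannot be omitted from Theorem~\ref{thm:main}(a), even for scalar inputs. For a positive contraction semigroup one has $R(\lambda)B\le\sum_{j\ge0}e^{-j}T(j/\lambda)S((0,1/\lambda])$. Hence
\begin{equation}\label{eq:weiss}
 \norm{R(\lambda)B}\le2\norm{S((0,1/\lambda])},
\end{equation}
and $\cond{p,\infty}$ follows from $\norm{S((0,h])}\lesssim h^{1/p}$ for $h\le1$.

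\begin{example}[Scalar inputs with $p\le q$]\label{ex:range}
(a) Let $1<p<q$ and let $T(t)x=x(\,\cdot\,+t)$ on $L^q(\bbR/\bbZ)$. For $\theta\in(0,1/2]$, choose an integer $k$ with $k^{-1/p'}\le\theta$ and put $E:=\bigcup_{j=0}^{k-1}[j/k,(j+\theta)/k]$ and $B_\theta:=\theta^{-1}\one_E$. The integral of $B_\theta$ over an interval of length $h$ is at most $2h$ if $h\ge1/k$, and at most $h/\theta\le h^{1/p}$ otherwise. So $\norm{S((0,h])}\le2h^{1/p}$ for $h\le1$. On the other hand, $(\Phi\one_E)(y)\ge1/2$ whenever $y$ is within $\theta/(2k)$ of $k^{-1}\bbZ$. This set has measure $\theta$, so $\norm\Phi_{L^p\to X}\ge\theta^{1/q-1/p}/2$.

Choose $\theta_i$ with $\theta_i^{1/q-1/p}\ge4^i$. By \eqref{eq:weiss}, the series $B:=\sum_i2^{-i}B_{\theta_i}$ converges in $X_{-1}$ and $B$ satisfies $\cond{p,\infty}$. Since $B\ge2^{-i}B_{\theta_i}$ for all $i$, it is not $L^p$-admissible.

(b) Let $p=q>2$ and take the left shift on $L^q(0,1)$. The point mass $\delta_\tau$ lies in $X_{-1,+}$, satisfies $R(0)\delta_\tau=\one_{(0,\tau)}$, and has the input map $u\mapsto u(\tau-\,\cdot\,)\one_{(0,\tau)}$. Let $B:=\sum_n\beta_n\delta_{2^{-n}}$ with $0\le\beta\in\ell^q\setminus\ell^{q'}$. Then
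\[
 S((0,h])=\sum_n\beta_n\one_{(2^{-n}-h,\,2^{-n})\cap(0,1)} .
\]
The terms with $2^{-n}\ge2h$ are disjoint, and each other term has norm at most $\beta_n2^{-n/q}$. Thus $\norm{S((0,h])}\lesssim h^{1/q}$, and $\cond{q,\infty}$ holds. For a finitely supported $w\ge0$ and small $\varepsilon$, the input $u=\varepsilon^{-1/q}\sum_nw_n\one_{(2^{-n}-\varepsilon,\,2^{-n})}$ has norm $\norm w_q$, and $\Phi u\ge\varepsilon^{-1/q}\sum_n\beta_nw_n$ on $(0,\varepsilon)$. Admissibility would therefore force $\beta\in\ell^{q'}$.
\end{example}

\begin{remark}\label{rem:open}
Consider scalar inputs, positive contraction semigroups on $L^q$, and $p>1$. The equivalence of $L^p$-admissibility and $\cond{p,r}$ holds for $p>q$ by Theorem~\ref{thm:main} and for $p=q=2$ by \cite{JP}. It fails for $p<q$ and for $p=q>2$ by Example~\ref{ex:range}. We have not been able to decide the remaining case $1<p=q<2$ for non-analytic semigroups.
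\end{remark}

\section{A resolvent criterion for observation operators}\label{sec:observation}

An operator $C\in\calL(X_1,Y)$ is \emph{$L^p$-admissible} if $\norm{CT(\cdot)x}_{L^p((0,1);Y)}\lesssim\norm x_X$ for $x\in X_1$. Positive operators into AL-spaces are always $L^1$-admissible, see \cite{Wintermayr} and \cite[Proposition~3.2]{AGPS}. On $L^q$, duality gives an exact condition for other output spaces and exponents.

\begin{corollary}
Let $(T(t))_{t\ge0}$ be a positive $C_0$-semigroup on $X=L^q(\Omega)$, $1<q<\infty$, with $\norm{T(t)}\le e^{\omega t}$. Let $Y$ be a Banach lattice, let $C\in\calL(X_1,Y)$ be positive, and let $1\le p<\infty$. Suppose that $p<q$ and $Y$ is $s$-concave for some $s<q$, or that the semigroup is analytic. Then $C$ is $L^p$-admissible if and only if, for large $\lambda_0$,
\[
 \lambda\mapsto\lambda^{2-1/p}\norm{CR(\lambda)^2}_{X\to Y}\ \text{ belongs to }L^\rho\big((\lambda_0,\infty),\tfrac{\mathrm d\lambda}{\lambda}\big),\qquad\frac1\rho=\max\Big\{\frac1p-\frac1q,\,0\Big\}.
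\]
\end{corollary}

\begin{proof}
Consider the dual semigroup on $X'=L^{q'}(\Omega)$ and $B:=C':Y'\to(X_1)'=(X')_{-1}$. The operators $\lambda(\lambda-A')^{-1}B=(\lambda CR(\lambda))'$ are positive for large $\lambda$ and converge strongly to $B$, so $B$ is positive. For $x\in X_1$ and $u\in L^{p'}((0,1);Y')$,
\[
 \langle\Phi u,x\rangle=\int_0^1\langle u(t),CT(t)x\rangle\dx t .
\]
As $L^{p'}((0,1);Y')$ is norming for $L^p((0,1);Y)$, it follows that $C$ is $L^p$-admissible if and only if $B$ is $L^{p'}$-admissible. In the non-analytic case we may assume $s>1$; then $Y'$ is $s'$-convex with $s'>q'$, and $p'>q'$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{A basis of $\ell^q$ with positive projections}\label{app:basis}

Here we construct the semigroup for Example~\ref{ex:basis}. Sequences in $\ell^q=\ell^q(\bbN_0)$ are identified with power series, so that the unit vector $e_k$ is $z^k$. For $q=2$, the basis below is a version of Babenko's conditional basis. Such bases are a standard source of counterexamples to the Weiss conjecture \cite{JZ,Haak}, and Fackler \cite{Fackler} used other conditional bases to build positive semigroups on lattices with a non-symmetric basis. What we need is that the partial sum projections are positive for the usual order of $\ell^q$.

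\begin{proposition}\label{prop:basis}
Let $1<q<\infty$ and $\varepsilon>0$. For sufficiently small $\alpha\in(0,1/q')$, the positive vectors $f_n:=z^n(1-z)^{-\alpha}$, $n\ge0$, have the following properties.
\begin{enumerate}[\upshape(a)]
\item One has $f_0\in\ell^b$ whenever $1/b<1-\alpha$, and $\norm{f_1+\dots+f_N}_q\gtrsim N^{\alpha+1/q}$.
\item There is a positive analytic $C_0$-semigroup on $\ell^q$ with $T(t)f_n=e^{-2^nt}f_n$ and $\norm{T(t)}\le(1+\varepsilon)e^{-t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The coefficients $G_j=\prod_{i=1}^j(1+\alpha/i)$ of $(1-z)^{-\alpha-1}$ satisfy $(j+1)^\alpha\le G_j\le e(j+1)^\alpha$. For $j\ge1$, the $j$-th coordinate of $f_0$ is $\alpha G_{j-1}/j$. For $1\le j\le N$, that of $f_1+\dots+f_N$ is $G_{j-1}$. Both claims follow.

(b) For $x\in\ell^q$, let $\xi_n$ be the coefficients of $(1-z)^\alpha x$ and put $Q_Nx:=\sum_{n\le N}\xi_nf_n$. Then $Q_N$ is bounded, fixes $f_0,\dots,f_N$, and annihilates $f_n$ and $e_n$ for $n>N$. For $0\le m\le N$ we have $Q_Ne_{N-m}=z^{N-m}H_m$, where $H_m=(1-z)^{-\alpha}P_m$ and $P_m$ is the Taylor polynomial of $(1-z)^\alpha$ of degree $m$. Comparing coefficients gives
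\[
 \alpha P_m+(1-z)P_m'=D_mz^m,\qquad D_m:=\alpha\prod_{i=1}^m\Big(1-\frac\alpha i\Big)\in\big(0,\alpha(m+1)^{-\alpha}\big].
\]
So $H_m'=D_mz^m(1-z)^{-\alpha-1}$ and $H_m(0)=1$. By integration,
\begin{equation}\label{eq:Q}
 Q_Ne_{N-m}=e_{N-m}+\sum_{l\ge0}\frac{D_mG_l}{l+m+1}\,e_{N+1+l}.
\end{equation}
In particular, $Q_N$ is positive.

Let $\alpha\le\alpha_0:=1/(2q')$. The coefficient in \eqref{eq:Q} is at most $2e\alpha\,\kappa(l+1,m+1)$, where $\kappa(x,y):=(1+(x/y)^{\alpha_0})/(x+y)$. This kernel is homogeneous of degree $-1$ and $\int_0^\infty\kappa(1,y)y^{-1/q}\dx y<\infty$. It therefore defines a bounded operator on $L^q(0,\infty)$ \cite[Theorem~319]{HLP} and, by comparison on unit squares, on $\ell^q$. Hence $\norm{Q_N}\le1+C_q\alpha\le1+\varepsilon$ for all $N$, provided that $\alpha$ is small.

The $q$-th power of the norm of the sum in \eqref{eq:Q} is at most a constant times
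\[
 (m+1)^{-\alpha q}\sum_{l\ge0}(l+m+1)^{(\alpha-1)q}\lesssim(m+1)^{1-q}.
\]
Thus $Q_Ne_k\to e_k$ for every $k$, and the $f_n$ span a dense subspace. For $t>0$ define
\[
 T(t):=\sum_{N\ge0}\big(e^{-2^Nt}-e^{-2^{N+1}t}\big)Q_N .
\]
This operator is positive, has norm at most $(1+\varepsilon)e^{-t}$, and maps $f_n$ to $e^{-2^nt}f_n$. The semigroup law and strong continuity follow by density. Finally, termwise differentiation gives $t\norm{\frac{\mathrm d}{\mathrm dt}T(t)}\lesssim\sum_N2^Nte^{-2^Nt}\lesssim1$, so the semigroup is analytic.
\end{proof}

\end{document}
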